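# Completeness of the Boundary Form Factor Bootstrap for the Sinh-Gordon Model and the Minimal Models $M(2,2k+3)$

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the recursion relations of the boundary form factor bootstrap can be solved for all particle numbers without raising the ultraviolet degree, and we classify their solutions. The result covers boundary and boundary changing operators for $S$-matrices of sinh-Gordon type and for the perturbed minimal models $M(2,2k+3)$. It establishes the operator counting of Szőts and Takács, in which this solvability was presupposed, and extends it from the Lee–Yang model to every $k$. For the minimal boundary, the solutions are counted by the Virasoro vacuum character. We also prove that the form factors proposed by Takács for the boundary exponential operators of the sinh-Gordon model exist for all particle numbers and have the cluster property.

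## 1 Introduction

A local operator of a massive integrable field theory is described by its form factors, an infinite sequence of meromorphic functions linked by residue equations [1, 2]. Cardy and Mussardo proposed that the solutions of these equations correspond exactly to the fields of the ultraviolet conformal field theory [3]. In the bulk, the solutions have been counted in several models [4, 5]. For the sine-Gordon model, the existence of the sequences being counted was proved in [6].

For theories with an integrable boundary [7], the equations were formulated by Bajnok, Palla and Takács [8], and for boundary changing operators by Bajnok and Holló [9]. Szőts and Takács [10] counted the solutions in the Lee–Yang and sinh-Gordon models and found the characters of boundary conformal field theory. Their method, used also in [9], counts the polynomials that can be the first non-zero member of a solution. This gives an upper bound.

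Equality requires that every such polynomial can be continued through all particle numbers with the same ultraviolet growth. The recursion relations are overdetermined, and we know of no proof of this statement. Solutions for all particle numbers were found for the lowest operators of the Lee–Yang model [11] and conjectured in a special case of the sinh-Gordon model [12]. The form factors of the boundary exponentials have been computed only for small particle numbers [13, 14].

In this paper we prove the continuation statement and obtain the exact count. We treat $S$-matrices with any number of CDD factors, and the $\phi_{1,3}$-perturbations of all the minimal models $M(2,2k+3)$. As an application, we construct the form factors of the boundary exponentials for all particle numbers.

The proof moves the kinematical pole from $i\pi$ to a generic position. Each residue then becomes a single product, and the relations can be solved by interpolation of symmetric polynomials. We return to $i\pi$ by a dimension argument. The deformed structure function is that of the deformed Virasoro algebra [15], whose relation to sine-Gordon breathers is due to Lukyanov [16]. The interpolation uses the filtration by strings introduced by Feigin and Stoyanovsky [17].

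The plan is the following. Section 2 states the equations and the main theorems. Section 3 contains the interpolation result. In Section 4 we solve the deformed kinematical relations, and in Section 5 we add the fusion relation of the minimal models. Section 6 completes the proofs, and Section 7 treats the exponential operators. Remaining questions are listed in Section 8. Two appendices derive the recursion relations from the axioms.

## 2 The Boundary Form Factor Equations

We first rewrite the axioms as recursion relations for rational functions, and then state the results.

### 2.1 Notations

We set
$$y(\theta)=2\cosh\theta,\qquad y_j=y(\theta_j),\qquad \langle\theta\rangle=2\sinh\frac\theta2,\qquad (t)_n=\prod_{j=1}^n(1-t^j).$$
Thus $y(\theta)-y(\theta')=\langle\theta+\theta'\rangle\langle\theta-\theta'\rangle$. For a function $\varphi$ of $y$ we write $\varphi[\theta]=\varphi(y(\theta))$. The letter $\Theta$ denotes a list of further rapidities $\theta_j$, and $\prod_j$ runs over this list.

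The polynomial
$$c(\theta,\theta',\xi)=y(\theta)^2+y(\theta')^2+y(\xi)^2-y(\theta)y(\theta')y(\xi)-4$$
has the factorizations
$$c=\bigl(y(\theta-\theta')-y(\xi)\bigr)\bigl(y(\theta+\theta')-y(\xi)\bigr)=\bigl(y(\theta')-y(\theta+\xi)\bigr)\bigl(y(\theta')-y(\theta-\xi)\bigr).$$
For fixed $y(\xi)\ne\pm2$ it is irreducible in $y(\theta),y(\theta')$.

The degree of a rational function of the $y_j$ is the total degree of its numerator minus that of its denominator. It equals the growth exponent when all rapidities are shifted to $+\infty$ together.

### 2.2 Axioms and recursion relations

Fix $m\ge0$ and non-zero numbers $\eta_1,\dots,\eta_m$. Put
$$p(y)=\prod_{l=1}^m(y-\eta_l),\qquad u(y)=\frac{p(y)}y,\qquad S(\theta)=\frac{u[\theta-i\pi/2]}{u[\theta+i\pi/2]}.$$
The Ising model has $m=0$. The sinh-Gordon model has $m=1$ and $\eta_1=2\sin(\pi B/2)$.

Let $R_\alpha,R_\beta$ be $2\pi i$-periodic reflection amplitudes. Each satisfies $R(\theta)R(-\theta)=1$ and $R(i\pi-\theta)S(2\theta)=R(\theta)$, and behaves as $ig^2/(2\theta-i\pi)$ near $i\pi/2$. The axioms [8, 9] are
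$$F_n(\dots,\theta_j,\theta_{j+1},\dots)=S(\theta_j-\theta_{j+1})F_n(\dots,\theta_{j+1},\theta_j,\dots),$$
$$F_n(\theta_1,\dots,\theta_n)=R_\alpha(\theta_n)F_n(\theta_1,\dots,-\theta_n)=R_\beta(i\pi-\theta_1)F_n(2\pi i-\theta_1,\dots,\theta_n),$$
$$-i\mathop{\rm Res}_{\theta'=\theta}F_{n+2}(\theta'+i\pi,\theta,\Theta)=\Bigl(1-\frac{R_\alpha(\theta)}{R_\beta(\theta)}\prod_jS(\theta-\theta_j)S(\theta+\theta_j)\Bigr)F_n(\Theta),$$
$$-i\mathop{\rm Res}_{\theta=i\pi/2}F_{n+1}(\theta,\Theta)=\frac12\Bigl(g_\beta-g_\alpha\prod_jS\bigl(\tfrac{i\pi}2-\theta_j\bigr)\Bigr)F_n(\Theta).$$

As in [8, 9, 10], we write
$$F_n=G_n\prod_jr(\theta_j)\prod_{i<j}f(\theta_i-\theta_j)f(\theta_i+\theta_j).$$
Here $f$ is the minimal bulk form factor, normalized by $f(\theta+i\pi/2)f(\theta-i\pi/2)=1/u[\theta]$. The function $r$ is the minimal one-particle form factor, finite and non-zero at $i\pi/2$. All bound state poles are included in $f$ and $r$. Then $G_n$ is a symmetric rational function of the $y_j$, and $G_n\prod y_i\prod_{i<j}(y_i+y_j)$ is a polynomial.

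Set
$$U(z,\theta)=u[z-\theta]u[z+\theta],\qquad w(z)=\frac{i}{f(i\pi)f(2z)\,r(z+i\pi/2)\,r(z-i\pi/2)}.$$
The residue axioms become (see Appendix A)
$$\mathop{\rm Res}_{\theta'=\theta+i\pi}G_{n+2}(\theta',\theta,\Theta)=\Bigl(w(z)\prod_jU(z,\theta_j)-w(z+i\pi)\prod_jU(z+i\pi,\theta_j)\Bigr)G_n(\Theta),\tag{K}$$
$$\mathop{\rm Res}_{\theta=i\pi/2}G_{n+1}(\theta,\Theta)=\Bigl(\gamma_+\prod_ju(y_j)-\gamma_-\prod_ju(-y_j)\Bigr)G_n(\Theta),\tag{B}$$
where $z=\theta+i\pi/2$ in (K). We assume, as is the case in [8, 9, 10, 13], that
$$w(z)=\frac{b(y)}{y^2(y^2-4)},\qquad y=y(z),$$
with a non-zero polynomial $b$. The constants $\gamma_\pm$ then satisfy
$$\gamma_\pm^2=\frac{b(\pm2)}{8i\,p(0)}.\tag{2.1}$$
From now on, $b$ and $\gamma_\pm$ are arbitrary data subject to (2.1).

The growth exponents of $f$ and $r$ are
$$\kappa=\frac{1-m}2,\qquad \rho=2-\kappa-\frac12\deg b.$$
Hence $F_n$ grows with exponent $d_n+\deg G_n$, where $d_n=n\rho+\kappa n(n-1)$.

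For $m=1$, the minimal reflection amplitude is
$$R_0=\bigl(\tfrac12\bigr)\bigl(\tfrac12+\tfrac B4\bigr)\bigl(1-\tfrac B4\bigr),\qquad (x)=\frac{\langle\theta+i\pi x\rangle}{\langle\theta-i\pi x\rangle}.$$
If $R_\alpha=R_\beta=R_0$, then $b$ is constant. Each CDD factor in $R_\alpha$ or $R_\beta$ adds one linear factor to $b$. In the sinh-Gordon model, $\rho=0$ for the two-parameter boundary and $\rho=1$ for the Dirichlet boundary.

### 2.3 The minimal models

Let $k\ge1$, $N=2k+1$, $h=i\pi/N$, $m=1$ and $B=-4/N$. Then $S$ is the amplitude of the lightest particle in the perturbed model $M(2,2k+3)$ [18]. The $a$-th particle is the bound state associated with the string
$$\theta^{[a]}=\bigl(\theta+(a-1)h,\ \theta+(a-3)h,\ \dots,\ \theta-(a-1)h\bigr).$$

We pose the problem for the lightest particle; the form factors of the others are residues. The bootstrap closes by identifying a string of length $k+1$ with one of length $k$. This gives the fusion relation (see Appendix B)
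$$G_{n+k+1}(\theta^{[k+1]},\Theta)=\delta(\theta)\prod_jv(\theta,\theta_j)\;G_{n+k}(\theta^{[k]},\Theta),\tag{C}$$
where
$$v(\theta,\theta')=v_0[\theta-\theta']\,v_0[\theta+\theta'],\qquad v_0(y)=\frac{y-y((k+2)h)}{y-y((k+1)h)},\qquad \delta(\theta)=\frac{\mu[\theta]}{\langle2\theta+h\rangle\langle2\theta-h\rangle}.$$

We take $\mu$ to be a non-zero polynomial. Its normalization and the signs of the couplings $g$ are fixed by compatibility with (K) and (B). With $\{j\}=\langle jh\rangle$, the compatibility relations, which we include in the definition of the problem, are
$$b[z]=C\,\mu[z+\tfrac h2]\,\mu[z-\tfrac h2],\qquad C=-\frac{\{1\}^2\{2\}\{N+2\}}{\{N\}\{N+1\}^2},\qquad \gamma_\pm=\frac{\{1\}\,\mu(\pm y(h/2))}{2\{N\}\{N+1\}}.\tag{2.2}$$
They imply (2.1), and they give $\rho=2-\deg\mu$.

For the minimal boundary, $\mu$ is constant for every $k$ (Appendix B). For $k=1$, (K), (B) and (C) are the Lee–Yang relations of [9, 10], and $\deg\mu$ is the number of boundaries of type $\Phi$ among $\alpha,\beta$.

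### 2.4 Main results

**Definition 2.1.** A *solution of level $M$* is a sequence $(G_0,\dots,G_M)$ satisfying all the relations that involve only these members. A *solution* is an infinite sequence satisfying all the relations. Either has *dimension at most $d$* if $\deg G_n\le d-d_n$ for all its members.

Let $\mathcal L_{n,d}$ be the space of the members $G_n$ of solutions of dimension at most $d$ with $G_0=\dots=G_{n-1}=0$. The *character* is
$$X(\zeta,t)=\sum_{n\ge0}\ \sum_{d\in d_n+\mathbb Z}\dim(\mathcal L_{n,d}/\mathcal L_{n,d-1})\,\zeta^nt^d .$$
When $X(1,t)$ is defined, it counts the solutions by dimension.

**Theorem 2.2.** *Assume either that $\rho\le1$, or that $m=1$, $b$ is constant and $\gamma_+=\gamma_-$. Then every solution of* (K), (B) *of finite level and dimension at most $d$ extends to a solution of dimension at most $d$. The space $\mathcal L_{n,d}$ consists of all symmetric polynomials of degree at most $d-d_n$. Hence*
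$$X(\zeta,t)=\sum_{n\ge0}\frac{\zeta^nt^{d_n}}{(t)_n}.$$

For $m=1$ this equals $\prod_{j\ge0}(1-\zeta t^{\rho+j})^{-1}$. In the sinh-Gordon model it counts the polynomials in the boundary value of the field and its derivatives ($\rho=0$), or the states of the Fock space ($\rho=1$). For the operators that change the Dirichlet condition to the two-parameter one ($\rho=1/2$), it counts the states of the twisted Fock space.

**Theorem 2.3.** *For every $k$ and $\mu$, the same extension property holds for* (K), (B), (C). *The space $\mathcal L_{n,d}$ consists of the symmetric polynomials of degree at most $d-n\rho$ that vanish on strings of length $k+1$. Moreover,*
$$X(\zeta,t)=\sum_{n_1\ge\dots\ge n_k\ge0}\frac{\zeta^{\sum n_i}\;t^{\sum n_i^2+(\rho-1)\sum n_i}}{(t)_{n_1-n_2}\cdots(t)_{n_{k-1}-n_k}(t)_{n_k}}.$$

Let $\chi_{1,s}$ denote the Virasoro characters of $M(2,2k+3)$, normalized to begin with $1$. The Andrews–Gordon identities [19] give the following.

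**Corollary 2.4.** *For the minimal boundary and every $k$,*
$$X(1,t)=\prod_{j\ge1,\ j\not\equiv0,\pm1\ ({\rm mod}\ 2k+3)}\frac1{1-t^j}=\chi_{1,1}(t).$$
*For $k=1$ and $\deg\mu=1,2$, the character $X(1,t)$ is $\chi_{1,2}$ and $\chi_{1,1}+\chi_{1,2}$, respectively.*

These are the spectra predicted by boundary conformal field theory. For $k\ge2$, the minimal amplitudes were identified with the conformal boundary condition $(1,1)$ in [20].

## 3 Symmetric Polynomials on Strings

This section describes which functions are restrictions of symmetric polynomials to strings.

Fix $s\in\mathbb C$ and $\ell\ge2$. In this section $\theta^{[a]}$ is the string with $s$ in place of $h$. Let ${\rm Sym}_n$ be the space of symmetric polynomials in $y_1,\dots,y_n$. Let $I_n$ be the subspace of those with $P(\theta^{[\ell]},\Theta)=0$; for $n<\ell$ we put $I_n={\rm Sym}_n$.

**Definition 3.1.** For $n\ge\ell$, let $\Phi_n$ be the space of polynomials $\varphi(\theta|\Theta)$ in $y(\theta)$ and $n-\ell$ variables $y_j$, symmetric in the $y_j$, such that
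$$\varphi\bigl(\theta\,|\,\theta+(\ell+1)s,\Theta\bigr)=\varphi\bigl(\theta+2s\,|\,\theta-(\ell-1)s,\Theta\bigr),\tag{3.1}$$
$$\varphi\bigl(\theta\,|\,\theta'^{[\ell]},\Theta\bigr)=\varphi\bigl(\theta'\,|\,\theta^{[\ell]},\Theta\bigr).\tag{3.2}$$
Each condition is imposed when there are enough variables.

The restriction $P\mapsto P(\theta^{[\ell]},\Theta)$ maps ${\rm Sym}_n$ to $\Phi_n$, with kernel $I_n$.

For a partition $\lambda$ with $m_a$ parts equal to $a$, put
$$W_\lambda(t)=\frac{t^{2n(\lambda)}}{\prod_a(t)_{m_a}},\qquad n(\lambda)=\sum_i(i-1)\lambda_i .$$
Let $D_\lambda(e)$ be the sum of its coefficients in degrees at most $e$. We use Hall's identity [21]
$$\sum_{\lambda\vdash n}W_\lambda(t)=\frac1{(t)_n}.\tag{3.3}$$

**Proposition 3.2.**

(i) *If the numbers $y(js)$, $2\le j\le2\ell-2$, are distinct and different from $\pm2$, then*
$$\dim I_n^{\le e}\le\sum_{\lambda\vdash n,\ \lambda_1<\ell}D_\lambda(e).$$

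(ii) *If $s\notin i\pi\mathbb Q$, equality holds, and every $\varphi\in\Phi_n$ is the restriction of a symmetric polynomial of degree at most $\deg\varphi$.*

*Proof.* For $P\in{\rm Sym}_n$ set $P_\lambda=P(\theta_1^{[\lambda_1]},\theta_2^{[\lambda_2]},\dots)$. For $\varphi\in\Phi_n$ and $\lambda_1\ge\ell$, define $\varphi_\lambda$ in the same way, taking $\ell$ consecutive members of one string as the distinguished string. By (3.1) and (3.2), the result does not depend on this choice. Both $P_\lambda$ and $\varphi_\lambda$ are polynomials in the $y(\theta_i)$, symmetric under exchange of strings of equal length. Specialization does not raise the degree.

Suppose that $i<j$ and $\theta_j-\theta_i=(\lambda_i-\lambda_j+2a)s$ with $1\le a\le\lambda_j$. Then the two strings recombine into strings of lengths $\lambda_i+a$ and $\lambda_j-a$, and the longer one contains both original strings. So if the specializations for all lexicographically larger partitions vanish, the specialization for $\lambda$ is divisible by
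$$\prod_{i<j}\prod_{a=1}^{\lambda_j}c\bigl(\theta_i,\theta_j,(\lambda_i-\lambda_j+2a)s\bigr).$$
Under our hypotheses these factors are irreducible and distinct. Their product has degree $2n(\lambda)$, and the quotient is again symmetric in strings of equal length. Hence the corresponding step of the lexicographic filtration has dimension at most $D_\lambda(e)$ in degree at most $e$.

Applied to $I_n$, this proves (i). Applied to $\Phi_n$ for $s\notin i\pi\mathbb Q$, it gives $\dim\Phi_n^{\le e}\le\sum_{\lambda_1\ge\ell}D_\lambda(e)$. Together with (3.3),
$$\dim{\rm Sym}_n^{\le e}\le\dim I_n^{\le e}+\dim\Phi_n^{\le e}\le\sum_{\lambda\vdash n}D_\lambda(e)=\dim{\rm Sym}_n^{\le e}.$$
All the inequalities are therefore equalities, which proves (ii). Q.E.D.

## 4 The Deformed Recursion Relations

We now replace $i\pi/2$ by a generic parameter $\nu$ and solve the resulting relations.

### 4.1 Definition

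Let $\nu\notin i\pi\mathbb Q$ and $Y=y(\nu)$, and suppose that $p(Y)\ne0$. In Sections 4 and 5 we use
$$u(y)=\frac{p(y)}{y-Y},\qquad w(z)=\frac{b[z]}{(y(z)^2-4)(y(z)^2-Y^2)},\qquad \gamma_\pm^2=\frac{b(\pm2)}{8\sinh\nu\;p(Y)},\tag{4.1}$$
and again $U(z,\theta)=u[z-\theta]u[z+\theta]$. At $\nu=i\pi/2$ these are the data of Section 2. We keep the hypothesis of Theorem 2.2 and the numbers $d_n$.

**Definition 4.1.** The unknowns are
$$G_n=\frac{Q_n}{\Pi_n},\qquad Q_n\in{\rm Sym}_n,\qquad \Pi_n=\prod_i(y_i^2-Y^2)\prod_{i<j}c(\theta_i,\theta_j,2\nu).$$
With $\nu_+=\nu$ and $\nu_-=\nu+i\pi$, the relations are
$$\mathop{\rm Res}_{\theta'=z+\nu}G_{n+2}(\theta',z-\nu,\Theta)=w(z)\prod_jU(z,\theta_j)\;G_n(\Theta),\tag{K$_\nu$}$$
$$\mathop{\rm Res}_{\theta=\nu_\pm}G_{n+1}(\theta,\Theta)=\gamma_\pm\prod_ju(\pm y_j)\;G_n(\Theta).\tag{B$_\nu$}$$

To clear denominators, put
$$V(y)=p(y)\bigl(y-y(3\nu)\bigr),\qquad \beta(y)=2\sinh2\nu\;b(y)\bigl(y^2-y(2\nu)^2\bigr),\qquad \hat\gamma_\pm=4\gamma_\pm\sinh2\nu .$$
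Since $c(z+\nu,\theta,2\nu)\,c(z-\nu,\theta,2\nu)=c(z,\theta,3\nu)\,c(z,\theta,\nu)$, the relations read
$$Q_{n+2}(z+\nu,z-\nu,\Theta)=\beta[z]\prod_jV[z-\theta_j]V[z+\theta_j]\;Q_n(\Theta),\tag{4.2}$$
$$Q_{n+1}(\nu_\pm,\Theta)=\hat\gamma_\pm\prod_jV(\pm y_j)\;Q_n(\Theta).\tag{4.3}$$
We shall use the identities
$$V[3\nu]=0,\qquad \beta(\pm y(2\nu))=0,\qquad \beta(\pm2)=\hat\gamma_\pm^2\,V(Y).\tag{4.4}$$
The last one follows from (4.1) and $Y-y(3\nu)=-4\sinh2\nu\sinh\nu$.

### 4.2 Solvability

**Proposition 4.2.** *Every solution of* (K$_\nu$), (B$_\nu$) *of level $n-1$ and dimension at most $d$ extends to level $n$ with dimension at most $d$.*

*Proof.* The required bound is $\deg Q_n\le e$, where $e=d-d_n+n(n+1)$. Let $A$ and $A_\pm$ be the values prescribed for $Q_n$ by (4.2) and (4.3). The product $V[z-\theta]V[z+\theta]$ has degree $2m+2$ in $y(z),y(\theta)$. The bounds on $Q_{n-2}$ and $Q_{n-1}$ therefore give
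$$\deg A\le e,\qquad \deg A_\pm\le e-2+\rho .$$

*Step 1.* Setting $y_1=Y$ maps ${\rm Sym}_n$ onto ${\rm Sym}_{n-1}$, and a preimage can be chosen of the same degree, as one sees on power sums. The same holds for $y_1=-Y$. Choose $Q'$ with $Q'|_{y_1=Y}=A_+$ and $\deg Q'\le\deg A_+$. Put $\varphi_-=A_--Q'|_{y_1=-Y}$.

We claim that $\deg\varphi_-\le e-1$. This is clear if $\rho\le1$. In the other case $\rho=2$, and we may take $e$ to be an integer. Then $V$ is monic quadratic and $\hat\gamma_+=\hat\gamma_-$, so $A_+$, $A_-$ and $Q'|_{y_1=-Y}$ have the same part of degree $e$. This proves the claim.

At $y_2=Y$, both terms of $\varphi_-$ equal
$$\hat\gamma_+\hat\gamma_-V(-Y)\prod_{j\ge3}V(y_j)V(-y_j)\;Q_{n-2}.$$
So $\varphi_-$ is divisible by $\prod_{j\ge2}(y_j-Y)$. Adding to $Q'$ a suitable symmetric multiple of $\prod_i(y_i-Y)$, we obtain $Q''$ of degree at most $e$ that satisfies both equations (4.3). For $n=1$ the proof is complete.

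*Step 2.* Put $\varphi(z|\Theta)=A-Q''(z+\nu,z-\nu,\Theta)$. It vanishes in each of the following cases.

- $y_j=\pm Y$. Apply (4.2) and (4.3) at lower levels, together with $V[z-\nu_\pm]V[z+\nu_\pm]=V(\pm y(z-\nu))V(\pm y(z+\nu))$.
- $y(z)=\pm2$. Both members of the pair have $y=\pm Y$. Apply (4.3) twice and use the last identity in (4.4).
- $y(z)=\pm y(2\nu)$. The pair is $(\pm y(3\nu),\pm Y)$, and both terms vanish by (4.4).

Let $\omega=\prod_i(y_i^2-Y^2)$. Its restriction to the pair is
$$\bigl(y(z)^2-4\bigr)\bigl(y(z)^2-y(2\nu)^2\bigr)\prod_j(y_j^2-Y^2),$$
a product of $2n$ distinct linear factors. So $\varphi$ is this product times a polynomial $\tilde\varphi$ of degree at most $e-2n$.

Now take $\ell=2$ and $s=\nu$ in Section 3. The polynomial $A$ satisfies (3.1), because it vanishes at $\theta_j=z\pm3\nu$. It satisfies (3.2) by (4.2) at level $n-2$, because $\prod_{\pm,\pm}V[z\pm z'\pm\nu]$ is symmetric in $z,z'$. Hence $\varphi$ and $\tilde\varphi$ belong to $\Phi_n$. By Proposition 3.2, $\tilde\varphi$ is the restriction of a symmetric polynomial $P$ of degree at most $e-2n$. Then $Q_n=Q''+\omega P$ has all the required properties. Q.E.D.

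## 5 The Fusion Relation

In this section we impose (C) on the deformed relations. We let $h$ be a parameter, and set
$$m=1,\qquad \nu=\frac{Nh}2,\qquad \eta_1=y(\nu+2h).$$
The functions $v,\delta$ and the data $b,\gamma_\pm$ are given by the formulas of Section 2.3. Since $8\sinh\nu=4\{N\}$ and $p(Y)=-\{2\}\{N+2\}$, they satisfy (4.1). The hypothesis of Theorem 2.2 holds for every $\mu$.

We call $h$ *generic* if $h\notin i\pi\mathbb Q$ and $\mu(\pm y((j-\frac12)h))\ne0$ for all $j\ge1$. This excludes only countably many values.

The following identities come from the factorizations of $c$ and from telescoping:
$$u[\theta]=v(\theta,h/2),\qquad U(z,\theta)=v(z-h/2,\theta)\,v(z+h/2,\theta),\tag{5.1}$$
$$T_a(\theta):=\prod_{x\in\theta^{[a]}}u[x]=\frac{y(\theta)-y(\nu+(a+1)h)}{y(\theta)-y(\nu-(a-1)h)},\qquad \frac{T_{k+1}(\theta)}{T_k(\theta)}=v(\theta,\nu).\tag{5.2}$$
By (2.2) we also have
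$$w(z)=C\,\delta(z-h/2)\,\delta(z+h/2)\,\frac{\langle2z+2h\rangle\langle2z-2h\rangle}{\langle2z+Nh\rangle\langle2z-Nh\rangle},\qquad T_k(h/2)=\frac{\{N\}\{N+1\}}{\{1\}\{2\}}.\tag{5.3}$$

Let $h$ be generic, and let $(G_n)_{n\ge0}$ solve (K$_\nu$) and (B$_\nu$). We denote by $\Delta_n(\theta|\Theta)$ the left side of (C) minus the right side. It is a rational function of $y(\theta)$ and the $y_j$.

**Proposition 5.1.** *If $\Delta_0=\dots=\Delta_{n-1}=0$, then $\Delta_n$ is a polynomial. It belongs to the space $\Phi_{n+k+1}$ with $\ell=k+1$ and $s=h$.*

*Proof.* We examine the three kinds of possible poles, and then verify (3.1) and (3.2). Steps 1–3 are valid for all $n$, without the vanishing hypothesis.

*Step 1: poles involving only $\Theta$.* These are the poles in (K$_\nu$) and (B$_\nu$). By (5.2),
$$\frac{\prod_{x\in\theta^{[k+1]}}U(z,x)}{\prod_{x\in\theta^{[k]}}U(z,x)}=v(\theta,z+\nu)\,v(\theta,z-\nu),\qquad \frac{\prod_{x\in\theta^{[k+1]}}u(\pm y(x))}{\prod_{x\in\theta^{[k]}}u(\pm y(x))}=v(\theta,\nu_\pm).$$
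So the residues of $\Delta_n$ at these poles are multiples of $\Delta_{n-2}$ and $\Delta_{n-1}$, respectively.

*Step 2: poles involving $\theta$ and one further rapidity $\theta'$.* Let $a\le k+1$ and $x\in\theta^{[a]}$. If $x-2h$ also belongs to the string, the residue of $G(\theta^{[a]},\theta',\Theta)$ at $\theta'=x+2\nu$ contains the factor $u[\nu+2h]=0$. So the only pole is at $\theta'=\theta+(N-a+1)h$, up to sign changes of $\theta$ and $\theta'$. For $a=k$ it is cancelled by the zero of $v(\theta,\theta')$.

Thus $\Delta_{n+1}(\theta|\theta',\Theta)$ can have only a simple pole at $\theta'=\theta+(k+1)h$, up to these sign changes. The residue of $v(\theta,\theta')$ there is
$$\chi(\theta)=-\frac{\{1\}\{N+2\}}{\{N+1\}}\,\frac{\langle2\theta-h\rangle\langle2\theta+(N+2)h\rangle}{\langle2\theta\rangle\langle2\theta+(N+1)h\rangle}.$$
Put $z=\theta+h/2$. In the first term of $\Delta_{n+1}$, relation (K$_\nu$) removes $\theta'$ and $\theta-kh$, and leaves the string $(\theta+h)^{[k]}$. We have
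$$T_k(2z+h/2)=\frac{\langle2z+(N+1)h\rangle\langle2z-Nh\rangle}{\langle2z+2h\rangle\langle2z-h\rangle},$$
so (5.3) gives
$$w(z)\,T_k(h/2)\,T_k(2z+h/2)=\delta(\theta)\,\delta(\theta+h)\,\chi(\theta).$$
In the second term, $\theta'$ joins $\theta^{[k]}$ to form $(\theta+h)^{[k+1]}$. Using (5.1), we obtain
$$\mathop{\rm Res}_{\theta'=\theta+(k+1)h}\Delta_{n+1}(\theta|\theta',\Theta)=-\delta(\theta)\chi(\theta)\prod_jv(\theta,\theta_j)\;\Delta_n(\theta+h|\Theta).\tag{5.4}$$

*Step 3: poles involving only $\theta$.* These can occur only at $\theta\in(\mathbb Z+\frac12)h+i\pi\mathbb Z$. We show that none occurs.

At $\theta=h/2$, the first term of $\Delta_n$ is singular only because the top member of the string equals $\nu$. Its residue is
$$\gamma_+T_k(h/2)\prod_ju(y_j)\;G_{n+k}\bigl((h/2)^{[k]},\Theta\bigr).$$
The second term is singular only through $\delta$. The residue of $\delta$ is $\mu[h/2]/(2\{2\})$, which equals $\gamma_+T_k(h/2)$. By (5.1), the two residues cancel. The same computation with $\gamma_-$ applies at $h/2+i\pi$.

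Now suppose that all the $\Delta_n$ are regular along $\theta=\theta_0$, where $\theta_0\equiv(j-\frac12)h$ modulo $i\pi$ and $j\ge1$. Through a general point of the locus $\theta=\theta_0$, $\theta'=\theta_0+(k+1)h$ there passes no polar divisor of $\Delta_{n+1}$ except $\theta'=\theta+(k+1)h$. Hence the left side of (5.4) is regular at $\theta_0$. For generic $h$, the function $\delta\chi$ is finite and non-zero at $\theta_0$. So all the $\Delta_n$ are regular along $\theta=\theta_0+h$. Induction on $j$ and evenness in $\theta$ exclude all poles of this kind.

Under the vanishing hypothesis, Steps 1–3 show that $\Delta_n$ has no poles. It is therefore a polynomial.

*Step 4: condition (3.1).* The first terms of the two sides are equal. In the second term of $\Delta_n(\theta|\theta',\Theta)$ at $\theta'=\theta+(k+2)h$, the zero of $v$ meets the pole of $G_{n+k}$. Put $z=\theta+3h/2$. By (K$_\nu$), this term is a constant multiple of
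$$\delta(\theta)\,v_0[2\theta+(k+2)h]\,w(z)\,T_{k-1}(2z-h/2)\prod_j\prod_{a=0}^2v(\theta+ah,\theta_j)\;G_{n+k-2}\bigl((\theta+h)^{[k-1]},\Theta\bigr).$$
Here
$$v_0[2\theta+(k+2)h]=\frac{\langle2z+Nh\rangle\langle2z-3h\rangle}{\langle2z+(N-1)h\rangle\langle2z-2h\rangle},\qquad T_{k-1}(2z-h/2)=\frac{\langle2z+(N-1)h\rangle\langle2z-Nh\rangle}{\langle2z+2h\rangle\langle2z-3h\rangle}.$$
By (5.3), the first four factors multiply to $C\,\delta(\theta)\delta(\theta+h)\delta(\theta+2h)$. The whole term is therefore invariant under $\theta\mapsto-\theta-2h$. Since $\Delta_n$ is even in each rapidity, this substitution exchanges the two sides of (3.1).

*Step 5: condition (3.2).* Again the first terms are equal. Using $\Delta_{n-1}=0$, the second term of $\Delta_n(\theta|\theta'^{[k+1]},\Theta)$ becomes
$$\delta(\theta)\delta(\theta')\prod_{a=-k}^kv_0[\theta-\theta'+ah]\,v_0[\theta+\theta'+ah]\ \prod_jv(\theta,\theta_j)v(\theta',\theta_j)\;G_{n+k-1}\bigl(\theta^{[k]},\theta'^{[k]},\Theta\bigr).$$
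This is symmetric in $\theta$ and $\theta'$. Q.E.D.

**Corollary 5.2.** *For generic $h$, every solution of* (K$_\nu$), (B$_\nu$), (C) *of level $n-1$ and dimension at most $d$ extends to level $n$ with dimension at most $d$.*

*Proof.* By Proposition 4.2, extend it to all levels as a solution of (K$_\nu$) and (B$_\nu$) of dimension at most $d$. If $n\le k$, nothing more is needed. Otherwise $\Delta_{n-k-1}\in\Phi_n$ by Proposition 5.1.

Restriction to a string preserves the degree of each factor of $\Pi_n$. Also $\deg v=0$ and $\deg\delta=-\rho$. Hence $\deg\Delta_{n-k-1}\le d-n\rho$. By Proposition 3.2, $\Delta_{n-k-1}$ is the restriction of a symmetric polynomial $P$ of degree at most $d-n\rho$. Replace $G_n$ by $G_n-P$. This changes no residue of $G_n$, and it makes (C) hold at level $n$. Q.E.D.

## 6 Proof of the Main Theorems

We return to $\nu=i\pi/2$ by comparing dimensions. Let $\mathcal B^M_d$ be the space of solutions of level $M$ and dimension at most $d$ of the relations of Section 2. Let $\mathcal B^M_d(\nu)$ be its deformed counterpart. Put
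$$D_n=\sum_\lambda D_\lambda(d-d_n).$$
The sum runs over all $\lambda\vdash n$ for Theorem 2.2, and over those with $\lambda_1\le k$ for Theorem 2.3.

*Upper bound.* If $G_0=\dots=G_{n-1}=0$, then $G_n$ has no poles and is a symmetric polynomial. In the minimal models, (C) puts it in $I_n$ with $\ell=k+1$. Proposition 3.2(i) applies at $s=i\pi/N$, because $2k<N$. Thus the kernel of $\mathcal B^n_d\to\mathcal B^{n-1}_d$ has dimension at most $D_n$, and
$$\dim\mathcal B_d^M\le\sum_{n\le M}D_n .\tag{6.1}$$

*Lower bound.* For generic $\nu$, Propositions 3.2 and 4.2 and Corollary 5.2 give
$$\dim\mathcal B^M_d(\nu)=\sum_{n\le M}D_n .$$
Let $\nu\to i\pi/2$ through generic values. For Theorem 2.2 we keep $p$ and $b$ fixed, and choose the roots $\gamma_\pm$ in (4.1) so that they tend to the given values. For Theorem 2.3 we keep $\mu$ fixed and let $h\to i\pi/N$.

Through the numerators $(Q_0,\dots,Q_M)$, all the $\mathcal B^M_d(\nu)$ are subspaces of one finite-dimensional space. By compactness of the Grassmannian, a subsequence converges to a subspace of the same dimension. We claim that this limit lies in $\mathcal B^M_d$.

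An element of the limit is a sequence of functions $G_n=\lim G_n^{(\nu)}$ with denominators $\prod y_i^2\prod_{i<j}(y_i+y_j)^2$ and with the required degrees. Fix general $\theta$ and $\Theta$, and take a small circle around $\theta'=\theta+i\pi$. For $\nu$ near $i\pi/2$, it encloses exactly two poles of $G^{(\nu)}_{n+2}(\theta',\theta,\Theta)$, both simple:
$$\theta'=\theta+2\nu,\qquad \theta'=\theta-2\nu+2\pi i.$$
By (K$_\nu$) and symmetry, their residues are
$$w(\theta+\nu)\prod_jU(\theta+\nu,\theta_j)\,G_n^{(\nu)},\qquad -w(\theta-\nu)\prod_jU(\theta-\nu,\theta_j)\,G_n^{(\nu)} .$$
Both have finite limits. Integrate $(\theta'-\theta-i\pi)^aG^{(\nu)}_{n+2}$ over the circle and pass to the limit. The case $a=1$ shows that $G_{n+2}$ has at most a simple pole, and the case $a=0$ gives (K).

In the same way, the poles at $\theta=\nu$ and $\theta=i\pi-\nu$ merge into a simple pole at $i\pi/2$. The second is the reflection of $\nu_-$, so its residue carries a minus sign, and we obtain (B). Finally, (C) passes to the limit, because the limiting denominators do not vanish identically on strings of length at most $k+1$. This proves the claim.

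*Conclusion.* Equality holds in (6.1) for every $M$. Hence each map $\mathcal B^n_d\to\mathcal B^{n-1}_d$ is surjective, and its kernel has dimension $D_n$. This proves the extension property and the description of $\mathcal L_{n,d}$. Therefore
$$X(\zeta,t)=\sum_\lambda\zeta^{|\lambda|}\,t^{d_{|\lambda|}}\,W_\lambda(t).$$
For Theorem 2.2, apply (3.3). For Theorem 2.3, let $n_1\ge\dots\ge n_k$ be the column lengths of $\lambda$, so that $2n(\lambda)=\sum n_i(n_i-1)$. Q.E.D.

## 7 Boundary Exponential Operators

We apply Theorem 2.2 to the sinh-Gordon model with the two-parameter boundary. Here $m=1$, $\rho=0$ and $\deg b=4$.

For a solution of dimension at most $0$, let
$$G^{\rm top}_n(\Theta)=\lim_{\Lambda\to+\infty}G_n(\Theta+\Lambda).$$
This function is homogeneous of degree $0$ in the variables $x_j=e^{\theta_j}$. It has no pole at $x_j=0$, because the right side of (B) has degree at most $0$.

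**Definition 7.1.** A *bulk solution* is a sequence of symmetric rational functions $E_n(x_1,\dots,x_n)$, homogeneous of degree $0$, whose only poles are simple poles at $x_i+x_j=0$, and which satisfy
$$\mathop{\rm Res}_{\theta'=\theta+i\pi}E_{n+2}(\theta',\theta,\Theta)=b_4\Bigl(\prod_ju[z-\theta_j]-\prod_ju[z+i\pi-\theta_j]\Bigr)E_n(\Theta).$$
Here $z=\theta+i\pi/2$, and $b_4$ is the leading coefficient of $b$.

This equation is the limit of (K), and it is the usual bulk kinematical equation. So $G^{\rm top}$ is a bulk solution.

The bulk exponential operators correspond to the one-parameter family of bulk solutions of Koubek and Mussardo [5]. These satisfy $E_0=1$ and
$$\lim_{\Lambda\to+\infty}E_{a+n}(\Theta'+\Lambda,\Theta)=E_a(\Theta')\,E_n(\Theta).\tag{7.1}$$
Takács [13] proposed to define the boundary exponentials by the condition $G^{\rm top}=E$.

**Theorem 7.2.** *For every bulk solution $E$, there is a unique solution $G$ of dimension at most $0$ with $G^{\rm top}=E$. If $E$ satisfies* (7.1), *then for all $a$ and $n$,*
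$$\lim_{\Lambda\to+\infty}G_{a+n}(\Theta'+\Lambda,\Theta)=E_a(\Theta')\,G_n(\Theta).$$

*Proof.* Suppose that $G_0,\dots,G_{n-1}$ have been found. By Theorem 2.2, there is an extension $G_n$ of degree at most $0$, unique up to an additive constant. The difference $G_n^{\rm top}-E_n$ has no poles and is homogeneous of degree $0$, so it is a constant. This fixes $G_n$ and proves the first statement.

Fix $a$ and a general $\Theta'$. Suppose that $G_{a+n}(\Theta'+\Lambda,\Theta)$ grows like $e^{\sigma\Lambda}$ with $\sigma>0$, and take the least such $n$. Its residues in the variables $\Theta$ are bounded in $\Lambda$. Indeed, they are given by smaller values of $n$, and $u(y)\to1$ as $y\to\infty$. So the coefficient of $e^{\sigma\Lambda}$ is a non-zero polynomial in the $y_j$. But $\deg G_{a+n}\le0$ forces this coefficient to have degree at most $-\sigma$, a contradiction.

Hence the limits $A_n(\Theta)=\lim G_{a+n}(\Theta'+\Lambda,\Theta)$ exist. They form a solution of dimension at most $0$.

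Expand $G_{a+n}$ in the region $|y'|\gg|y|\gg1$ into bihomogeneous terms of bidegree $(i,j)$. Only terms with $i\le0$ and $i+j\le0$ occur. The terms with $i=0$ give $A_n$, and those with $i+j=0$ give $E_{a+n}$. So the term of bidegree $(0,0)$ equals both $A_n^{\rm top}$ and the limit in (7.1). Thus $A^{\rm top}=E_a(\Theta')E$, and uniqueness gives $A=E_a(\Theta')G$. Q.E.D.

## 8 Discussion

We have shown that the boundary form factor equations considered here have no obstruction at any particle number, so that the upper bound given by the kernel polynomials is attained. Our statements concern the equations and the growth of their solutions. They do not address the convergence of the spectral series or the anomalous dimensions.

Several questions remain.

(i) For $k\ge2$, we have matched the count with conformal field theory only for the minimal boundary. For the other Cardy boundaries [20], we expect additional conditions at the boundary bound state poles. It would be interesting to derive the Cardy fusion rules from them.

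(ii) The Bullough–Dodd model and the affine Toda theories have further fusion relations. The analogue of Proposition 5.1 has yet to be worked out for them.

(iii) The proof of Theorem 7.2 is an algorithm. A closed formula for the boundary exponentials, comparable to the determinant of [5], is still to be found.

## Appendix A Derivation of (K) and (B)

Write $F_n=H_nG_n$ and $z=\theta+i\pi/2$. The functions $f$ and $r$ satisfy
$$f(\theta)=S(\theta)f(-\theta)=f(2\pi i-\theta),\qquad r(\theta)=R_\alpha(\theta)r(-\theta)=R_\beta(i\pi-\theta)r(2\pi i-\theta).$$
From the normalization of $f$ and the definition of $S$,
$$\frac{H_{n+2}(\theta+i\pi,\theta,\Theta)}{H_n(\Theta)}=\frac{i}{w(z)\prod_jU(z,\theta_j)},\qquad S(\theta-\theta_j)S(\theta+\theta_j)=\frac{U(z+i\pi,\theta_j)}{U(z,\theta_j)}.$$
Crossing unitarity gives
$$\frac{w(z+i\pi)}{w(z)}=S(2z)R_\alpha(\theta)R_\beta(\theta-i\pi)=\frac{R_\alpha(\theta)}{R_\beta(\theta)}.$$
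These three formulas turn the kinematical axiom into (K).

Similarly,
$$\frac{H_{n+1}(i\pi/2,\Theta)}{H_n(\Theta)}=\frac{r(i\pi/2)}{\prod_ju(-y_j)},\qquad S\bigl(\tfrac{i\pi}2-\theta_j\bigr)=\frac{u(y_j)}{u(-y_j)}.$$
This gives (B) with
$$\gamma_+=-\frac{ig_\alpha}{2r(i\pi/2)},\qquad \gamma_-=-\frac{ig_\beta}{2r(i\pi/2)}.$$

Finally, $f'(0)f(i\pi)=2i/p(0)$ and $r(z-i\pi/2)=r(i\pi/2-z)/R_\alpha(i\pi/2-z)$. Hence
$$\lim_{z\to0}z^2w(z)=-\frac{ig_\alpha^2\,p(0)}{8\,r(i\pi/2)^2},$$
which is (2.1) for $\gamma_+$. The same computation at $z=i\pi$ gives (2.1) for $\gamma_-$.

## Appendix B Derivation of (C)

Here $h=i\pi/N$, and the sign of $f$ is chosen so that $f\to1$ at infinity. In the strip $0\le{\rm Im}\,\theta\le\pi$, the function $f$ has a simple zero at $0$, a simple pole at $2h$, and no other zeros or poles. For any function $\varphi$, put
$$\varphi^*(\theta)=\frac{\prod_{x\in\theta^{[k+1]}}\varphi(x)}{\prod_{x\in\theta^{[k]}}\varphi(x)}.$$
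Then $\varphi^*(z+h/2)\,\varphi^*(z-h/2)=\varphi(z+i\pi/2)\,\varphi(z-i\pi/2)$.

The bound state axiom says that the iterated residues of $F$ at $\theta^{[k+1]}$ and at $\theta^{[k]}$ are proportional. Dividing by $H_n$ gives a relation of the form (C), with $1/f^*$ in place of $v_0$ and with $\delta$ proportional to $1/J$, where
$$J(\theta)=r^*(\theta)\prod_{x\in\theta^{[k]}}f(2x).$$

We use the following consequence of Liouville's theorem. Let $\Sigma$ be the strip $k\pi/N\le{\rm Im}\,\theta\le(k+1)\pi/N$. If $\psi(z+h/2)\psi(z-h/2)$ is a non-zero constant, and both $\psi$ and $1/\psi$ are bounded on $\Sigma$, then $\psi$ is constant.

First take $\psi=f^*(\theta)\,v_0[\theta]$. The functional equation follows from (5.1) and the normalization of $f$. In $\Sigma$, the zero and the pole of $f$ cancel at $\theta=kh$. The zero of $f^*$ at $(k+1)h$ cancels the pole of $v_0$. Since $\psi\to1$ at infinity, $1/f^*=v_0$.

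It follows by telescoping that
$$\prod_{x\in(2z)^{[2k]}}f(x)=f(2z)\prod_{a=1-k}^{k-1}f^*(2z+ah)=f(2z)\,\frac{y(z)^2-y(h)^2}{y(z)^2}.$$
Hence the function $\psi=J(\theta)/\bigl(\langle2\theta+h\rangle\langle2\theta-h\rangle\bigr)$, which is proportional to $1/\mu[\theta]$, satisfies
$$\psi(z+h/2)\,\psi(z-h/2)=\frac{\rm const}{b[z]}.$$

For the minimal amplitude, $b$ is constant. In the strip $0\le{\rm Im}\,\theta\le\pi$, the function $r$ has simple zeros at $0$ and $i\pi$ and no other zeros or poles, and it grows with exponent $2$. This is seen from the integral representation in [8, 13] with the CDD factors omitted. In $\Sigma$, the two zeros of $r$ occur at $\theta=kh$ and $\theta=(k+1)h$. They cancel the poles of $f(2x)$ at $2x=2h$ and $2x=2\pi i-2h$. So $\psi$ and $1/\psi$ are bounded on $\Sigma$, and $\mu$ is constant.
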